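# Recognizing iterated suspensions at the critical connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dual of May's recognition principle for homotopy coherent coalgebras over the little $n$-cubes operad. Earlier homotopy-invariant recognition theorems require $(n+1)$-connected spaces. We treat $n$-connected spaces. In this range we prove that such coalgebras are the same as $\Sigma^n\Omega^n$-coalgebras, and that they are $n$-fold suspensions when $\pi_{n+1}$ is free. We then construct, for every $n\ge1$, one that is not an $n$-fold suspension, even stably. In particular, there is a simply connected $A_\infty$ co-H-space that is not a suspension. We also correct the recognition theorem of Flynn-Connolly, Moreno-Fernández and Wierstra for strict coalgebras.

## 1. Introduction

Let $\mathcal C_n$ be the little $n$-cubes operad. A *strict $\mathcal C_n$-coalgebra* is a pointed space $X$ with maps $\mathcal C_n(k)\times X\to X^{\vee k}$ satisfying the operad identities. Pinch maps make $\Sigma^nY$ such a coalgebra.

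The homotopy-invariant notion is an *$E_n$-comonoid*: an $E_n$-coalgebra in the ∞-category of pointed spaces under $\vee$. Every well-pointed coalgebra over any $E_n$-operad determines one. An $E_1$-comonoid is an $A_\infty$ co-H-space.

### Previous results

* Flynn-Connolly, Moreno-Fernández and Wierstra [FMW, Theorem 4.1] state that every strict $\mathcal C_n$-coalgebra $X$ receives a coalgebra map $\Sigma^n\Gamma\to X$ that is a homotopy equivalence. They deduce this from an approximation theorem for the strict cofree coalgebra. They do not treat coherent structures.
* Following Hopkins [H], Klein, Schwänzl and Vogt [KSV] proved that a **2-connected** $A_\infty$ co-H-space is a suspension. Fuentes-Keuthan [FK] formulated this as an equivalence of ∞-categories.
* Blomquist and Harper [BH] identified simply connected spaces with **$(n+1)$-connected** homotopical $\Sigma^n\Omega^n$-coalgebras.

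By Dunn additivity, the second result identifies $(n+1)$-connected $E_n$-comonoids with simply connected spaces. We recover this in Proposition 2.2 and do not count it as new. At connectivity $n$, the layers of the desuspension tower no longer become highly connected, so the convergence estimates behind these results fail.

### New results

Except in Theorem D and Section 6, all constructions are homotopy invariant.

**Theorem A (coherent approximation).** Let $n\geq 1$. The forgetful functor from $n$-connected $E_n$-comonoids to $n$-connected pointed spaces has right adjoint $Z\mapsto\Sigma^n\Omega^nZ$. It induces an equivalence of ∞-categories
$$\{n\text{-connected }E_n\text{-comonoids}\}\simeq\{n\text{-connected }\Sigma^n\Omega^n\text{-coalgebras}\}.$$

**Theorem B (recognition).** Let $X$ be an $n$-connected $E_n$-comonoid. If $\pi_{n+1}X$ is free abelian, then the space $X$ is equivalent to $\Sigma^nY$ for a connected CW complex $Y$.

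There is no hypothesis on rank, dimension or finite type. The previously known case is $\pi_{n+1}X=0$. Our main result shows that the freeness hypothesis cannot be dropped.

**Theorem C (failure of recognition).** For every $n\ge1$ there is an $n$-connected $E_n$-comonoid $X_n$ with
$$\pi_{n+1}X_n\cong\bigoplus_{p\ge5\text{ prime}}\mathbb Z/p$$
such that $\Sigma^{-n}\Sigma^\infty X_n$ is not a suspension spectrum. In particular, the space $X_n$ is not an $n$-fold suspension.

Thus $(n+1)$-connectivity is the exact connectivity threshold for the coherent recognition principle. By Theorem A, the same holds for coalgebras over the ∞-categorical comonad $\Sigma^n\Omega^n$. Corollary 5.2 gives a counterexample for $\Sigma^\infty\Omega^\infty$ as well.

The range in Theorems A and B is also optimal for $n\ge2$. Rationalization preserves wedges of simply connected spaces, so $S^n_{\mathbb Q}$ is an $(n-1)$-connected $E_n$-comonoid. Its homology group $H_{n+1}$, which replaces $\pi_{n+1}$ in this range, is zero. It is not even a retract of an $n$-fold suspension, because $H_n(\Sigma^nY)=\widetilde H_0(Y)$ is free.

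Finally, the strict theorem needs a correction.

**Theorem D (strict coalgebras).** Let $n\geq1$.

1. There is a well-pointed strict $\mathcal C_n$-coalgebra $X\simeq S^n$ such that every strict coalgebra map $\Sigma^nY\to X$ is constant. So [FMW, Theorem 4.1] is false as stated.
2. Every well-pointed strict $\mathcal C_n$-coalgebra is pointed homotopy equivalent to the reduced suspension $S^n\wedge\Gamma$ of a pointed space $\Gamma$, whose base point may be degenerate.

We do not decide whether $\Gamma$ can always be chosen well-pointed. We also leave open whether Theorem B holds for all finitely generated $\pi_{n+1}$, and we do not treat non-simply-connected $E_1$-comonoids.

## 2. Comonoids and totalization

Let $\mathcal S_r$ be the ∞-category of $r$-connected pointed spaces. For an ∞-category $\mathcal D$ with finite coproducts, put
$$\mathrm{Co}_n(\mathcal D)=\mathrm{Mon}_{E_n}(\mathcal D^{op})^{op}.$$
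We use the following standard facts.

* An object of $\mathrm{Co}_1(\mathcal S_r)$ is a cosimplicial object $X^\bullet$ with $X^0\simeq *$ whose Segal maps $(X^1)^{\vee k}\to X^k$ are equivalences [HA, §4.1.2]. We write $X$ both for it and for its underlying space $X^1$.
* The Segal conditions compare colimit-preserving functors. Hence $\mathrm{Co}_1(\mathcal S_r)$ is presentable [HTT, 5.5.3.13], and its colimits are computed on underlying spaces.
* Dunn additivity gives $\mathrm{Co}_{j+1}(\mathcal D)\simeq\mathrm{Co}_j(\mathrm{Co}_1(\mathcal D))$ [HA, 5.1.2.2]. Under it, the pinch structure on $\Sigma^nY$ is the iterate of the structure on a single suspension.

The comonoid $\Sigma Y$ is the Čech conerve of $Y\to *$, namely $[k]\mapsto\{0,\dots,k\}*Y$. The universal property of the conerve gives
$$\mathrm{Map}_{\mathrm{Co}_1}(\Sigma Y,X)\simeq\mathrm{Map}_*(Y,TX),\qquad TX=\mathrm{Tot}\,X^\bullet .$$
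Put $T_kX=\mathrm{Tot}_kX^\bullet$. Then $TX=\lim_kT_kX$ and $T_1X=\Omega X$. The comonoid map corresponding to $Y\to TX$ has underlying map adjoint to $Y\to TX\to\Omega X$.

We need two published theorems.

**(HG)** If $Y$ is connected and nilpotent, the unit $Y\to T\Sigma Y$ is an equivalence. This is due to Hopkins [H] and Goerss [Goe, Theorem 1.1]; see also [E, §1].

**(BM)** If the initial edges of a strongly cocartesian $k$-cube are $d_1,\dots,d_k$-connected, its total fibre is $\sum_i(d_i-1)$-connected [Goo, Theorem 2.3].

**Lemma 2.1.**

(a) Let $X\in\mathrm{Co}_1(\mathcal S_r)$ with $r\ge1$. Then every $T_kX$ is $(r-1)$-connected and nilpotent. The space $TX$ is $(r-1)$-connected, and $\pi_rTX\to\pi_{r+1}X$ is onto.

(b) The functor $T$ reflects equivalences on $\mathrm{Co}_1(\mathcal S_1)$.

(c) The object $\Sigma S^1$ generates $\mathrm{Co}_1(\mathcal S_1)$ under colimits.

*Proof.* (a) Let $\mathrm{cr}_k(X_1,\dots,X_k)$ be the total fibre of the cube obtained from $X_1\vee\dots\vee X_k$ by collapsing summands. The fibre of $T_kX\to T_{k-1}X$ is $\Omega^k$ of the total fibre of the codegeneracy cube [BK, X.6.3]. By the Segal condition, it is $\Omega^k\mathrm{cr}_k(X,\dots,X)$.

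Collapsing an $r$-connected summand is an $(r+1)$-connected map. By (BM), the fibre is therefore $k(r-1)$-connected. So all $T_kX$ are $(r-1)$-connected, and the maps in the tower $\pi_rT_kX$ are onto. The Milnor sequence gives the claims about $TX$.

The space $T_kX$ is the limit of a punctured cube of simply connected spaces, hence an iterated homotopy pullback. Homotopy pullbacks preserve the property of having nilpotent components [MP, §4.4]. So $T_kX$ is nilpotent.

(b) Let $f:X\to X'$ be a map with $Tf$ an equivalence. By (a), $\pi_2f$ is onto, so $f$ is 2-connected. Suppose that $f$ is $m$-connected, with $m\ge2$.

Factor $\mathrm{cr}_k(f,\dots,f)$ by changing one variable at a time. The fibre of each factor is the total fibre of a strongly cocartesian $k$-cube. One initial edge of this cube is $m$-connected and the others are 2-connected. By (BM), the fibre of each factor, and hence of the composite, is $(m+k-2)$-connected.

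Put $F_k=\mathrm{fib}(T_kf)$. It follows that the fibre of $F_k\to F_{k-1}$ is $(m-2)$-connected. So the maps in the tower $\pi_{m-1}F_k$ are onto, and therefore so is
$$0=\pi_{m-1}\mathrm{fib}(Tf)\longrightarrow\pi_{m-1}F_1=\pi_m\mathrm{fib}(f).$$
Thus $f$ is $(m+1)$-connected. By induction, $f$ is an equivalence.

(c) The subcategory generated by $\Sigma S^1$ under colimits is presentable, so its inclusion has a right adjoint. The counit $X'\to X$ induces an equivalence on $\mathrm{Map}(\Sigma S^1,-)=\Omega T(-)$. By (a) it induces one on $T$, and by (b) it is an equivalence. ∎

**Proposition 2.2.** Suspension gives equivalences
$$\Sigma^{n}:\mathcal S_1\xrightarrow{\ \simeq\ }\mathrm{Co}_n(\mathcal S_{n+1}),\qquad \Sigma^{n-1}:\mathrm{Co}_1(\mathcal S_1)\xrightarrow{\ \simeq\ }\mathrm{Co}_n(\mathcal S_n).$$

*Proof.* For $r\ge1$, Lemma 2.1(a) gives an adjunction $\Sigma:\mathcal S_r\rightleftarrows\mathrm{Co}_1(\mathcal S_{r+1}):T$. Its unit is an equivalence by (HG), and its right adjoint reflects equivalences. So it is an equivalence.

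Applying $\mathrm{Co}_j$ gives $\mathrm{Co}_j(\mathcal S_r)\simeq\mathrm{Co}_{j+1}(\mathcal S_{r+1})$. Both assertions follow by composing these equivalences. ∎

## 3. Proofs of Theorems A and B

**Proof of Theorem A.** For $X\in\mathrm{Co}_n(\mathcal S_n)$ and $Z\in\mathcal S_n$, composition with evaluation gives a map
$$\theta:\mathrm{Map}_{\mathrm{Co}_n}(X,\Sigma^n\Omega^nZ)\longrightarrow\mathrm{Map}_*(X,Z).$$
We claim that $\theta$ is an equivalence.

First let $n=1$. The space $\Omega Z$ is connected and nilpotent. For $X=\Sigma Y$, (HG) therefore identifies $\theta$ with the usual equivalence $\mathrm{Map}_*(Y,\Omega Z)\simeq\mathrm{Map}_*(\Sigma Y,Z)$. Both sides of $\theta$ take colimits in $X$ to limits, so Lemma 2.1(c) proves the claim for all $X$.

For general $n$, write $X=\Sigma^{n-1}X'$ using Proposition 2.2. Then $\theta$ becomes the equivalence just proved for $X'$ and the simply connected space $\Omega^{n-1}Z$.

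So the forgetful functor $U$ has right adjoint $RZ=\Sigma^n\Omega^nZ$. The left adjoint $\Sigma^n:\mathcal S_0\to\mathcal S_n$ factors through $U$, which gives a map of comonads $\Sigma^n\Omega^n\to UR$. Its value at $Z$ underlies the comonoid map $\Sigma^n\Omega^nZ\to RZ$ adjoint to evaluation. By the claim, this is an equivalence.

It remains to show that $U$ is comonadic. It reflects equivalences. An $E_n$-comonoid is a diagram whose values are naturally finite wedges of its underlying space. If a cosimplicial comonoid is split on underlying spaces, it is therefore split at every value. Split totalizations are preserved by all functors, in particular by $(-)^{\vee k}$. So the objectwise totalization is again a comonoid, and $U$ preserves this limit. The Barr–Beck–Lurie theorem [HA, 4.7.3.5] applies. ∎

**Proof of Theorem B.** By Proposition 2.2 and the Hurewicz theorem, we may assume $n=1$. Put $A=\pi_2X$.

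By Lemma 2.1(a), a basis of $A$ lifts to a map $W\to TX$, where $W$ is a wedge of circles. Its adjoint $\Sigma W\to X$ is a comonoid map inducing an isomorphism on $H_2$. The cofibre $X'$ is a 2-connected comonoid, so $X'\simeq\Sigma Y'$ with $Y'$ simply connected. The quotient map $q:X\to X'$ is an isomorphism on $H_i$ for $i\ge3$.

The space $K(A,1)$ is a union of finite tori, and its homology is free on the product cells. Each of these classes becomes spherical after one suspension. Hence $\Sigma K(A,1)$ is a wedge of spheres, and it projects onto the wedge $\Sigma W$ of its 2-spheres.

By Theorem A, evaluation $\Sigma\Omega X\to X$ has a section. We obtain a composite
$$\rho:X\to\Sigma\Omega X\to\Sigma K(A,1)\to\Sigma W$$
in which every map is an isomorphism on $H_2$. Then
$$X\longrightarrow X\vee X\xrightarrow{\ \rho\vee q\ }\Sigma W\vee\Sigma Y'$$
is a homology isomorphism of simply connected spaces. So $X\simeq\Sigma(W\vee Y')$. ∎

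## 4. Homology classes that cannot lift to a cyclic cover

The obstruction behind Theorem C is compactness. If $H_1(Y)$ is torsion, an integral homology class of $Y$ lifts to every $p$-fold cyclic cover for almost all $p$. In this section we construct, for each $p\ge5$, a class that the Steenrod operations alone prevent from lifting. Section 5 assembles these classes into one integral class of a comonoid.

Fix a prime $p\ge5$. Cohomology has coefficients in $\mathbb F_p$ unless stated otherwise. Let $g$ generate the cyclic group $C_p$, and put
$$t=g-1,\qquad\Lambda=\mathbb F_p[C_p]=\mathbb F_p[t]/t^p,\qquad\bar\Lambda=\Lambda/t^{p-1}.$$

**Lemma 4.1.** Let $\pi:\widetilde Y\to Y$ be a principal $C_p$-cover, with every $H^i(Y)$ finite-dimensional. Let $c_i$ be the dimension of the cokernel of the transfer $H^i(\widetilde Y)\to H^i(Y)$. Let $k_i$ be the dimension of the kernel of $\pi^*$ on $H^i(Y)$. Then $k_{i+1}=c_i$.

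*Proof.* There are exact sequences of local systems
$$0\to\bar\Lambda\xrightarrow{t}\Lambda\to\mathbb F_p\to0,\qquad 0\to\mathbb F_p\xrightarrow{t^{p-1}}\Lambda\to\bar\Lambda\to0.\tag{1}$$
Under $H^*(Y;\Lambda)=H^*(\widetilde Y)$, the augmentation induces the transfer, and the norm $t^{p-1}$ induces $\pi^*$. All the cohomology groups involved are finite-dimensional. The two long exact sequences give
$$c_{i-1}+c_i=\dim H^i(Y;\bar\Lambda)+\dim H^i(Y)-\dim H^i(Y;\Lambda)=k_i+k_{i+1}.$$
Since $c_{-1}=k_0=0$, the result follows by induction. ∎

For $m\ge1$ put
$$U_m=(S^1\vee S^6)\cup_{(\gamma-1)^m\iota}e^7,$$
where $\gamma$ generates $\pi_1$ and $\iota$ is the inclusion of $S^6$. The top cell is an integral cycle.

**Proposition 4.2.** There is a connected space $Y_p$ with a map $f:U_{p-1}\to Y_p$ having the following properties. Write $z_p=f_*[e^7]\in H_7(Y_p;\mathbb Z)$ and $H^i=H^i(Y_p)$.

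* **(P0)** $H_1(Y_p;\mathbb Z)=\mathbb Z/p$, every $H^i$ is finite-dimensional, and $\widetilde H_*(Y_p;\mathbb F_\ell)=0$ for primes $\ell\ne p$.
* **(P1)** $H^1$, $H^4$, $H^{2p+4}$ and $H^{2p+6}$ have dimension 1, and $H^6$ has dimension 2.
* **(P2)** $P^1\beta$ is nonzero on $H^1$, $P^2$ is nonzero on $H^4$, and $\beta P^1\beta$ is nonzero on $H^6$.
* **(P3)** The annihilator $z_p^\perp\subset H^7$ has dimension 2, and $P^1$ is injective on it.

*Proof.* **Step 1: an auxiliary space.** The class $\alpha_1\in\pi_{2p+2}S^5$ is a suspension of order $p$ detected by $P^1$. So the degree $p$ map of $S^5$ extends to a map $S^5\cup_{\alpha_1}e^{2p+3}\to S^5$. Let $Q$ be the cofibre of this extension. Then $\widetilde H^*(Q)$ has basis
$$b,\qquad c=\beta b,\qquad e=P^1c$$
in degrees $5$, $6$ and $2p+4$. For degree reasons, $P^1b=0$, $\beta e=0$ and all products vanish.

Give $BC_p$ its standard structure with one cell in each dimension. Its cohomology is exterior on a class $x$ of degree 1 and polynomial on $y=\beta x$. Let $L$ be its $(2p-4)$-skeleton, so that $\widetilde H^*(L)$ has basis $x,y,xy,\dots,y^{p-2}$. Define
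$$B=BC_p\cup_L(L\wedge Q_+),$$
where $L\to L\wedge Q_+$ uses the base point of $Q$.

The space $B$ retracts onto $BC_p$, and $B/BC_p=L\wedge Q$ has its cells in dimensions at least 6. So $\pi_1B=C_p$. Since $L$ is an even skeleton, $\widetilde H_*(B;\mathbb Z)$ is $p$-torsion. We have
$$H^*(B)=H^*(BC_p)\oplus J,\qquad J=\widetilde H^*(L)\otimes\widetilde H^*(Q).$$
Here $J$ is an ideal with $J^2=0$ and $y^{p-1}J=0$, and Steenrod operations act on it by the Cartan formula.

The summands of $J$ involving $b$ and $c$ end in degree $2p+2$. The summand involving $e$ starts in degree $2p+5$. We obtain these bases:

| degree | basis of $H^*(B)$ |
|---|---|
| $1$ | $x$ |
| $4$ | $y^2$ |
| $6$ | $y^3,\ xb$ |
| $7$ | $xy^3,\ yb,\ xc$ |
| $2p+4$ | $y^{p+2}$ |
| $2p+5$ | $xy^{p+2},\ xe$ |
| $2p+6$ | $y^{p+3},\ ye$ |

The Cartan formula gives
$$\beta(xb)=yb-xc,\quad P^1\beta(xb)=-xe,\quad\beta P^1\beta(xb)=-ye,\quad P^1(xy^3)=3xy^{p+2}.\tag{2}$$

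**Step 2: the space $Y_p$.** The class
$$\varepsilon=y^{p+3}-ye=\beta(xy^{p+2}-xe)$$
is the reduction of an integral class. Let $Y_p$ be the homotopy fibre of the resulting map $B\to K(\mathbb Z_{(p)},2p+6)$. Then $Y_p\to B$ is a principal fibration with fibre $K(\mathbb Z_{(p)},2p+5)$. The Serre spectral sequence gives (P0).

In degrees below $4p+3$, this fibre has the mod $p$ cohomology of $S^{2p+5}$. So for $i\le4p$ there is a Gysin sequence
$$H^{i-2p-6}(B)\xrightarrow{\varepsilon}H^i(B)\to H^i(Y_p)\to H^{i-2p-5}(B)\xrightarrow{\varepsilon}H^{i+1}(B).$$
Both $\varepsilon$ and $x\varepsilon$ are nonzero. Hence $H^i(Y_p)=H^i(B)$ for $i\le2p+5$, and $H^{2p+6}(Y_p)$ is spanned by $y^{p+3}=ye\neq0$.

Since $\varepsilon J=0$, the kernel of $H^{4p}(B)\to H^{4p}(Y_p)$ is spanned by
$$y^{p-3}\varepsilon=y^{2p}-y^{p-2}e.$$
As $y^{p-2}e\ne0$ in $H^*(B)$, the class $P^2(y^2)=y^{2p}$ is nonzero in $Y_p$. Together with (2) and $P^1\beta x=y^p$, this proves (P1) and (P2).

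**Step 3: the class $z_p$.** In the universal cover $\widetilde B$, collapse the contractible subcomplex $EC_p$. The quotient is $(\widetilde L/\widetilde L^{(0)})\wedge Q$. The group $H_1(\widetilde L/\widetilde L^{(0)};\mathbb Z)$ is the augmentation ideal $I$ of $\mathbb Z[C_p]$. The Hurewicz theorem therefore gives isomorphisms of $C_p$-modules
$$\pi_6B\cong\pi_6(B,BC_p)\cong I/pI\cong\bar\Lambda .$$

Send $\gamma$ to $g$ and $\iota$ to $1\in\bar\Lambda$. Since $t^{p-1}\bar\Lambda=0$, this extends to a map $U_{p-1}\to B$. For dimension reasons it lifts to $f:U_{p-1}\to Y_p$.

Let $\omega\in H^6(Y_p;\bar\Lambda)$ be the image of the fundamental class in
$$H^6(B,BC_p;\bar\Lambda)=\mathrm{Hom}_{C_p}(\bar\Lambda,\bar\Lambda).$$
Then $f^*\omega$ takes the value $1$ on the 6-cell. Lift this cochain to $\Lambda$. Its coboundary takes the value $\pm t^{p-1}$ on $e^7$. So if $\delta$ is the connecting map of the second sequence in (1), then $\langle\delta\omega,z_p\rangle=\pm1$. In particular, $z_p$ is nonzero mod $p$, and $z_p^\perp$ has dimension 2.

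The class $xy^3$ annihilates $z_p$ because $f^*y=0$. The class $\beta(xb)$ annihilates $z_p$ because $z_p$ is integral. These two classes therefore form a basis of $z_p^\perp$, and (2) gives (P3). ∎

**Proposition 4.3.** Let $Y$ be any space with an isomorphism $H^*(Y)\cong H^*(Y_p)$ of modules over the Steenrod algebra. Let $z\in H_7(Y;\mathbb F_p)$ correspond to $z_p$, and let $\pi:\widetilde Y\to Y$ be the cover classified by a generator of $H^1(Y)$. Then $z$ is not in the image of $\pi_*$.

The isomorphism is not assumed to preserve products.

*Proof.* In this proof $x$ denotes the generator of $H^1(Y)$, we put $y=\beta x$, and all products are taken in $Y$.

By (P2), $y^p=P^1\beta x\ne0$. So $y^2$ spans $H^4(Y)$, and (P2) gives $y^{2p}=P^2(y^2)\ne0$. Thus $y^i\neq0$ for all $i\le2p$.

Since $\pi^*y=0$, the projection formula shows that $y$ annihilates every transfer. The group $H^{2p+6}(Y)$ is spanned by $y^{p+3}$, and $y^{p+4}\ne0$. So the transfer vanishes in degree $2p+6$.

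Let $v\in H^6(Y)$ be a transfer. Transfer commutes with Steenrod operations, so $\beta P^1\beta v=0$. By (P1) and (P2), the kernel of $\beta P^1\beta$ on $H^6(Y)$ is a line. It contains $y^3$, so $v$ is a multiple of $y^3$. Since $yv=0$ and $y^4\ne0$, we get $v=0$.

Lemma 4.1 now gives
$$k_7=c_6=2,\qquad k_{2p+5}=c_{2p+4}\le1.$$
Suppose that $z$ is in the image of $\pi_*$. Then the kernel of $\pi^*$ in degree 7 lies in $z^\perp$, and so equals $z^\perp$. By (P3), $P^1$ embeds this two-dimensional space in the kernel of $\pi^*$ in degree $2p+5$. This contradicts $k_{2p+5}\le1$. ∎

## 5. Proof of Theorem C

Put $V=\bigvee_{p\ge5}Y_p$. For a connected space $Y$, let $h$ denote the composite
$$\pi_7T_k\Sigma Y\to\pi_7\Omega\Sigma Y=\pi_8\Sigma Y\to H_8(\Sigma Y;\mathbb Z)=H_7(Y;\mathbb Z).$$

**Lemma 5.1.** For each $k\ge1$, the class $z_p$ lies in $h(\pi_7T_k\Sigma V)$ for all sufficiently large $p$. For $k=1$ this holds for all $p\geq5$.

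*Proof.* Put $W=S^1\vee S^6$. By Lemma 2.1(a), $T_k\Sigma W$ is nilpotent. So there is $m_k\geq1$ such that $W\to T_k\Sigma W$ kills $(\gamma-1)^m\iota$ for all $m\ge m_k$. We may take $m_1=1$, because $T_1\Sigma W$ is a loop space.

For $m\ge m_k$, choose a nullhomotopy of this class in $T_k\Sigma W$. Glue it to the image of the 7-cell in $T_k\Sigma U_m$. This gives a class $\sigma\in\pi_7T_k\Sigma U_m$. Since $H_8(\Sigma U_m)\cong H_8(\Sigma U_m,\Sigma W)$, we have $h(\sigma)=[e^7]$.

For $p-1\ge m_k$, push $\sigma$ forward along $U_{p-1}\to Y_p\to V$. ∎

**Construction of the comonoid.** For $j\ge0$, put $w_j=z_{j+1}$ if $j+1$ is a prime at least 5, and $w_j=0$ otherwise. By Lemma 5.1 we can choose a nondecreasing unbounded sequence $k(j)\ge1$ and maps
$$\sigma_j:S^7\to T_{k(j)}\Sigma V\qquad\text{with }h(\sigma_j)=w_j.$$

We combine these using the collapse map of a telescope, as in the construction of universal phantom maps [GM]. Let $M\simeq S^6_{\mathbb Q}$ be the reduced telescope of
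$$S^6\xrightarrow{1}S^6\xrightarrow{2}S^6\xrightarrow{3}\cdots.$$
It has 6-cells $a_j$ and 7-cells $e_j$ for $j\ge0$, with $\partial e_j=a_j-(j+1)a_{j+1}$.

Let $M_k$ be the subtelescope on the cells with $k(j)\ge k$. Then $M_1=M$, and every inclusion $M_k\subset M$ is an equivalence. Define
$$\phi_k:M\simeq M_k\longrightarrow\bigvee_{k(j)\ge k}S^7\longrightarrow T_k\Sigma V.$$
The first arrow collapses the 6-skeleton. The second is given by the projections of the $\sigma_j$ to $T_k\Sigma V$.

The projection of $\phi_{k+1}$ agrees with $\phi_k$ on $M_{k+1}$, so the two maps are homotopic. The map
$$[M,T\Sigma V]\to\lim_k\,[M,T_k\Sigma V]$$
is onto [BK, IX.3]. Hence $\phi_1$ lifts to $T\Sigma V$. The adjoint of a lift is a **comonoid** map $\Sigma M\to\Sigma V$, with underlying map
$$\Sigma M\to\bigvee_{j\ge0}S^8\to\Sigma V.\tag{3}$$
Let $X$ be its cofibre. It is a simply connected $E_1$-comonoid.

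**Homology of $X$.** We have $H_2(X;\mathbb Z)=\bigoplus_{p\ge5}\mathbb Z/p$. Since $M$ is rational, (P0) shows that $\Sigma Y_p\to X$ is a mod $p$ homology equivalence for every $p\geq5$.

The map (3) is constant on the spheres $\Sigma a_j$. The cones on these spheres therefore define classes $g_j\in H_8(X;\mathbb Z)$. With suitable orientations, the cones on the cells $\Sigma e_j$ give the relations
$$g_j-(j+1)g_{j+1}=w_j.$$
Consequently
$$g_0=\sum_{j<p}j!\,w_j+p!\,g_p.$$
For $\ell\neq p$, the class $z_\ell$ vanishes mod $p$ by (P0). Thus
$$g_0=(p-1)!\,z_p=-z_p\quad\text{in }H_8(X;\mathbb F_p),\quad\text{for every prime }p\ge5.\tag{4}$$

**$X$ does not desuspend.** Suppose that $\Sigma^{-1}\Sigma^\infty X\simeq\Sigma^\infty Y$ for a CW complex $Y$. Then $Y$ is connected and $H_1(Y;\mathbb Z)$ is torsion. For every $p\ge5$, the equivalence gives an isomorphism $H^*(Y;\mathbb F_p)\cong H^*(Y_p;\mathbb F_p)$ of Steenrod modules.

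The class in $H_7(Y;\mathbb Z)$ corresponding to $g_0$ is carried by a finite connected subcomplex $K\subset Y$. The image of $H_1(K;\mathbb Z)$ in $H_1(Y;\mathbb Z)$ is finite. Choose a prime $p\ge5$ not dividing its order.

The generator of $H^1(Y;\mathbb F_p)$ vanishes on $K$, so $K$ lifts to the associated cover $\widetilde Y$. By (4), the class corresponding to $z_p$ is in the image of $H_7(\widetilde Y;\mathbb F_p)$. This contradicts Proposition 4.3.

Finally, put $X_n=\Sigma^{n-1}X$. By Proposition 2.2 it is an $n$-connected $E_n$-comonoid. It has the stated group $\pi_{n+1}$, and $\Sigma^{-n}\Sigma^\infty X_n\simeq\Sigma^{-1}\Sigma^\infty X$. This proves Theorem C. ∎

**Corollary 5.2.** There is a 0-connected coalgebra over the ∞-categorical comonad $\Sigma^\infty\Omega^\infty$ whose underlying spectrum is not a suspension spectrum.

*Proof.* Consider the functor $F=\Sigma^{-1}\Sigma^\infty U$ from $\mathrm{Co}_1(\mathcal S_1)$ to 0-connected spectra. It satisfies $F\Sigma\simeq\Sigma^\infty$. By Theorem A, its right adjoint is $E\mapsto\Sigma\Omega^\infty E$. As in the proof of that theorem, the resulting map from $\Sigma^\infty\Omega^\infty$ to the comonad of $F$ is an equivalence. So $FX$ is the required coalgebra. ∎

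## 6. Strict coalgebras: proof of Theorem D

In this section spaces are compactly generated Hausdorff, and $\Sigma$ is the point-set reduced suspension.

A strict coalgebra has a continuous right action $x\mapsto xc$ of the monoid $\mathcal C_n(1)$ that fixes $*$. As observed in [FMW], the operation associated to $(c,c')\in\mathcal C_n(2)$ has components $xc$ and $xc'$. Hence:

**(∗)** If $c$ and $c'$ have disjoint interiors, then $xc=*$ or $xc'=*$.

### Proof of D(1)

Let $X=S^n\wedge(0,1]_+$, where $S^n=I^n/\partial I^n$. Let $(c_1,\dots,c_k)$ send $[s,v]$ to
$$[\,c_i^{-1}(s),\ \mathrm{vol}(c_i)\,v\,]$$
in the $i$-th summand if $s$ is interior to $c_i$, and to $*$ if there is no such $i$. Volume is multiplicative under composition, so this is a strict coalgebra. It is well-pointed and homotopy equivalent to $S^n$.

A non-base point $[s,y]$ of $\Sigma^nY$ is fixed by the homothety with centre $s$ and ratio $1/2$, which is a little cube. This cube fixes only the base point of $X$. So every coalgebra map $\Sigma^nY\to X$ is constant. ∎

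The faulty step in [FMW] is the passage of a deformation retraction to an equalizer. That passage requires the homotopy to commute with both maps being equalized.

### Proof of D(2)

Suppose that $v:X\to[0,1]$ vanishes exactly at $*$ and is continuous elsewhere. Let $X_v$ be the set $X$, with $X\setminus *$ as an open subspace and with the sets $\{v<\epsilon\}$ as a neighbourhood basis at $*$. It is Hausdorff. It is compactly generated because $X\setminus *$ is and $*$ has a countable basis. Call $v$ a *gauge* if $X_v=X$.

**Step 1: we may assume that $X$ has a gauge.** Since $X$ is well-pointed, there are a continuous $u_0:X\to[0,1]$ vanishing exactly at $*$ and a pointed homotopy $H$ with $H_0=\mathrm{id}$ and $H_1=*$ on $\{u_0<1\}$.

Let $K_j$ be the compact family of composites of $j$ operators, each of which is either some $H_s$ or a cube with all sides at least $1/j$. Put
$$u(x)=\sum_{j\ge1}2^{-j}\max_{\kappa\in K_j}u_0(\kappa x).$$
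This function is continuous, vanishes at $*$, and satisfies $u\ge u_0$.

Since $K_iK_j\subset K_{i+j}$, both the action and $H$ remain continuous on $X_u$. The map $H_1:X_u\to X$ is continuous, and it is a pointed homotopy inverse to the identity $X\to X_u$.

It therefore suffices to treat a space $X$ with a gauge $u$ and an action satisfying (∗).

**Step 2: two contractible spaces.** Write $x[a,b]$ for the action of $[a,b]\times I^{n-1}$. Define
$$l_x(s)=x[0,s],\qquad r_x(s)=x[1-s,1],\qquad l_x(0)=r_x(0)=*.$$

If $x\ne *$, then $x[\delta,1-\delta]\ne *$ for some $\delta>0$, and the same holds near $x$. By (∗), the paths $l$ and $r$ are constant on $[0,\delta]$ throughout that neighbourhood. So $l,r:X\to X^I$ are well defined and continuous away from $*$. They satisfy $l_x(1)=r_x(1)=x$.

Put $v_0(x)=\max_su(l_x(s))$ and $v_1(x)=\max_su(r_x(s))$, and define
$$A_0=X_{v_0},\qquad A_1=X_{v_1},\qquad\Gamma=X_{\max(v_0,v_1)}.$$
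These are the topologies induced by $l$, by $r$ and by $(l,r)$. The identity maps $\Gamma\to A_i\to X$ are continuous.

The identity $l_{l_x(s)}(s')=l_x(ss')$ shows that $(x,s)\mapsto l_x(s)$ is a continuous pointed contraction of $A_0$. In the same way, $r$ contracts $A_1$.

Let $D$ be the reduced double mapping cylinder of $A_0\leftarrow\Gamma\to A_1$. Write its points as $(x,s)$, with $A_i$ at $s=i$. The inclusion $A_0\vee A_1\to D$ is a pointed cofibration with pointed contractible source. So the collapse $D\to\Sigma\Gamma$ is a pointed homotopy equivalence.

**Step 3: the projection $D\to X$ is a pointed homotopy equivalence.** Put
$$\lambda(x)=\max_{s\le1/2}u(l_x(s)),\qquad\rho(x)=\max_{s\le1/2}u(r_x(s)).$$
These functions are continuous away from $*$, and $\lambda\rho=0$ by (∗). For $x\neq*$ put $\tau(x)=\min(1,\lambda(x)/u(x))$. Consider the closed sets
$$F_0=\{\lambda\le u\},\quad F_1=\{\rho=0\},\quad Z_0=\{\lambda=0\},\quad Z_1=\{\lambda\ge u\},$$
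all of which contain $*$. We have $Z_i\subset F_i$, and $\tau=i$ on $Z_i\setminus *$. Also
$$X=Z_0\cup(F_0\cap F_1)\cup Z_1 .$$

The inclusion $F_i\to A_i$ is continuous for the topology of $X$ on $F_i$. Only the base point needs checking. For $s\le1/2$, the value of $u$ along the relevant path is at most $u(x)$. For $s\ge1/2$, it tends uniformly to zero as $x\to *$, by continuity of the action. Consequently, on $F_i$ the topologies of $A_{1-i}$ and $\Gamma$ agree, and on $F_0\cap F_1$ all four topologies agree.

By the tube lemma, $(x,s)\to *$ in $D$ uniformly in $s$ as $x\to *$ in $\Gamma$. Hence the section $x\mapsto(x,\tau(x))$ is continuous on $F_0\cap F_1$. It is continuous on $Z_i$ because there it is the inclusion into $A_i$. So it is continuous on $X$.

Now consider the homotopy
$$(x,s)\longmapsto\bigl(x,(1-\theta)s+\theta\tau(x)\bigr),\qquad\theta\in[0,1].$$
It is continuous on the cylinder on $\Gamma$, again by the tube lemma. The space $A_i$ is the union of the closed sets $Z_i$ and $F_{1-i}$. On the first, the homotopy is stationary. On the second, $A_i$ has the topology of $\Gamma$, so the same argument applies. Thus the homotopy is continuous on $D$, and
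$$X\simeq D\simeq\Sigma\Gamma .$$

**Step 4: induction.** The cubes $I\times c$, for $c\in\mathcal C_{n-1}(1)$, commute with $l$ and $r$. They therefore act continuously on $\Gamma$, and this action satisfies (∗). The space $\Gamma$ has a gauge by construction. Reduced suspension preserves pointed homotopy equivalences, so induction on $n$ completes the proof. ∎

## References

[BH] J. R. Blomquist and J. E. Harper, *Iterated suspension spaces and higher Freudenthal suspension*, arXiv:1612.08622.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[E] R. Eldred, *Cosimplicial models for the limit of the Goodwillie tower*, Algebr. Geom. Topol. 13 (2013); arXiv:1108.0114.

[FK] D. Fuentes-Keuthan, *Goodwillie towers of ∞-categories and desuspension*, arXiv:2011.08789.

[FMW] O. Flynn-Connolly, J. M. Moreno-Fernández and F. Wierstra, *A recognition principle for iterated suspensions as coalgebras over the little cubes operad*, arXiv:2210.00839.

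[GM] B. Gray and C. A. McGibbon, *Universal phantom maps*, Topology 32 (1993).

[Goe] P. G. Goerss, *Barratt's desuspension spectral sequence and the Lie ring analyzer*, Quart. J. Math. 44 (1993).

[Goo] T. G. Goodwillie, *Calculus II: Analytic functors*, K-Theory 5 (1992).

[H] M. J. Hopkins, *Formulations of cocategory and the iterated suspension*, Astérisque 113–114 (1984).

[HA] J. Lurie, *Higher Algebra*, 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[KSV] J. R. Klein, R. Schwänzl and R. M. Vogt, *Comultiplication and suspension*, Topology Appl. 77 (1997).

[MP] J. P. May and K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.
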